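# A short proof that value functions with measurable coefficients and $L_d$ drift are Hölder continuous $L_p$-viscosity solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Criens proved that the value function of a uniformly elliptic control problem with measurable coefficients and $L_d$ drift is a Hölder continuous $L_p$-viscosity solution of its HJB equation. His proof linearizes the problem by a strong Markov selection and then adapts Krylov's regularity theory for Markov diffusions. We give a direct proof from dynamic programming and one hitting estimate, which we prove in full. It needs only Borel data and gives exponents independent of the drift. A separate final section treats the finite-horizon problem.

## 1. The theorem

Let $d\ge2$ and let $\Lambda$ be a compact metric space. Let $a(\lambda,x)$ (a symmetric matrix) and $b(\lambda,x)$ be Borel on $\Lambda\times\mathbb R^d$, with
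$$\delta\,\mathrm{Id}\le a\le\delta^{-1}\mathrm{Id},\qquad |b(\lambda,x)|\le\mathfrak b(x),\qquad \mathfrak b\in L_d(\mathbb R^d).$$
Put $L\varphi=\frac12\operatorname{tr}(a\nabla^2\varphi)+b\cdot\nabla\varphi$. We write $\|\cdot\|_{p,U}$ for the $L_p(U)$ norm, $|U|$ for volume, and $kB$ for the concentric dilate of an open ball $B$.

Let $(X,M)$ be the canonical pair consisting of a continuous path in $\mathbb R^d$ and a measure on $\mathbb R_+\times\Lambda$ with Lebesgue first marginal. Set
$$I_t(h)=\int_0^t\!\!\int_\Lambda h(\lambda,X_s)\,M(ds,d\lambda).$$
The set $\mathcal R(x)$ of *relaxed control rules* consists of the laws under which $X_0=x$ and $\varphi(X_t)-I_t(L\varphi)$ is a martingale for every $\varphi\in C_b^2$. Let $\tau_U$ be the exit time from an open set $U$, and $\sigma_K$ the first entrance time of a compact set $K$.

Let $D$ be bounded and open, and let $f:\partial D\to\mathbb R$ be bounded and Borel. Let $g$ be Borel with $|g(\lambda,x)|\le\mathfrak g(x)$, where $G:=\|\mathfrak g\|_{d,D}<\infty$. Define
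$$v(x)=\inf_{P\in\mathcal R(x)}E^P\big[f(X_{\tau_D})+I_{\tau_D}(g)\big]\quad(x\in\bar D),\qquad H[\varphi](x)=\inf_{\lambda}\,(L\varphi+g)(\lambda,x).$$

Following [CCKS], a continuous $v$ is an *$L_p$-viscosity solution* of $-H[v]=0$ in $D$ if, for every $\varphi\in W^2_{p,\rm loc}(D)$:

- $\operatorname{ess\,limsup}_{x\to x_0}H[\varphi]\ge0$ at each local maximum $x_0\in D$ of $v-\varphi$;
- $\operatorname{ess\,liminf}_{x\to x_0}H[\varphi]\le0$ at each local minimum $x_0\in D$ of $v-\varphi$.

**Theorem A.** *There are $\alpha\in(0,1)$ and $d_0\in(d/2,d)$, depending only on $d$ and $\delta$, with the following properties.*

*(a) If $B_R(x_0)\subset D$ and $0<r\le R$, then, with $C=C(d,\delta,\|\mathfrak b\|_d)$,*
$$\operatorname*{osc}_{\bar B_r(x_0)}v\le C\,(r/R)^\alpha\Big(\operatorname*{osc}_{\bar B_R(x_0)}v+RG\Big).$$

*(b) Suppose $f$ is continuous, with increasing modulus $w_f$, and $D$ has an exterior ball at every boundary point. Then $v\in C(\bar D)$. If the balls have a common radius $\rho$, then*
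$$|v(x)-v(y)|\le C\big(V|x-y|^{\alpha/2}+w_f(|x-y|^{1/2})\big)\qquad(x,y\in\bar D),$$
*where $V=\|f\|_\infty+G$ and $C=C(d,\delta,\|\mathfrak b\|_d,\operatorname{diam}D,\rho)$.*

*(c) For every $p\ge d_0$, $v$ is an $L_p$-viscosity solution of $-H[v]=0$ in $D$.*

### Previous results

Theorem A contains the main theorems of Criens [C, Theorems 2.5 and 2.6]. There, $a,b,g$ are continuous in $\lambda$, the costs are bounded and lower semicontinuous, and the exterior ball condition is always assumed. The exponents $\alpha,d_0$ also depend on $\|\mathfrak b\|_d$. The global modulus is $C(h^{\alpha/2}+w_f(Ch^{\alpha/4}))$, which follows from (b) because $h\le\operatorname{diam}D$.

The proof in [C] is the only one I know. It proceeds through:

1. compactness of $\mathcal R(x)$ and almost sure continuity of exit times;
2. a strong Markov selection of optimal rules;
3. Markovian projection of the coefficients and the cost;
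4. an adaptation to stopped processes of the Hölder theory in [Kr3];
5. a separate boundary estimate from [Kr2];
6. a theorem of Koike and Święch reducing viscosity tests to strict extrema.

Building on [C], Criens, Park and Park [CPP] show that $v$ is the minimal $L_p$-viscosity supersolution. They allow $L_p$-dominated running costs that are continuous in $\lambda$.

### What is new

The proof below uses none of the six steps, and it quotes no Harnack, Hölder or hitting estimate. From the theory of singular drifts it takes only Krylov's occupation bound and weak existence theorem, both of which [C] also uses.

It also proves more. The exponents do not depend on the drift, no continuity in $\lambda$ is needed, and the costs may be merely Borel. The last point addresses the question in [C, Discussion 2.10(a)]. We do not obtain the optimal Markov rules that [C] constructs along the way.

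The ingredients have well-known sources. The "ink spots" covering is due to Krylov and Safonov [KS]; see [Ba] for a probabilistic account. The barrier is used as in [CC, Chapter 4]. Safonov [Sa] exploited the fact that an $L_d$ drift is small on most shells. Hitting estimates with constants depending on $\|\mathfrak b\|_d$ appear in [Kr2]. Zhao and Zhao [ZZ] combine dynamic programming with the classical hitting estimate to regularize Borel data for $G$-SDEs with Lipschitz drift.

Our simplification is to apply a small-drift hitting estimate directly to $v$, on annuli. The drift is small on all but boundedly many annuli, and the remaining ones can be skipped. The same estimate treats the interior and the boundary.

## 2. Standard tools

Under each $P\in\mathcal R(x)$, $X$ is an Itô process with diffusion matrix between $\delta\,\mathrm{Id}$ and $\delta^{-1}\mathrm{Id}$ and drift bounded by $\mathfrak b(X)$. We use three published results.

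**Occupation bound** ([Kr1, Theorem 1.1]; [Kr2, Theorem 2.8]). If $\|\mathfrak b\|_d\le\kappa$, there are $p_0\in(d/2,d)$ and $N$, depending only on $d,\delta,\kappa$, such that every such Itô process satisfies
$$E\int_0^{\tau_B}h(X_t)\,dt\le N r^{2-d/p}\|h\|_{p,B},\qquad p\in\{p_0,d\},\tag{1}$$
for all balls $B$ of radius $r$ and all Borel $h\ge0$.

For a given ball it suffices that $\|\mathfrak b\|_{d,B}\le\kappa$, because switching off the drift after $\tau_B$ replaces $\mathfrak b$ by $\mathfrak b1_B$. We set $d_0=p_0(d,\delta,1)$.

By (1), $E\tau_B<\infty$, the process spends no time in Lebesgue null sets, and $\|v\|_\infty\le CV$. Moreover, Dynkin's formula
$$E^P\varphi(X_\tau)=\varphi(x)+E^PI_\tau(L\varphi)\tag{2}$$
holds for $x\in B$, $\varphi\in C^2(\bar B)$ and stopping times $\tau\le\tau_B$.

**Weak existence** ([Kr2, Theorem 1.1]). An SDE with Borel, bounded, uniformly elliptic diffusion matrix and drift in $L_d$ has a weak solution. Thus every Borel feedback $\lambda(\cdot)$ gives a rule in $\mathcal R(x)$ with $M(dt,d\lambda)=\delta_{\lambda(X_t)}(d\lambda)\,dt$.

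**Measurable selection** ([BS, Propositions 7.47 and 7.50]). Let $j(x,y)$ be Borel on a Borel subset of a product of Polish spaces, with $j_*(x)=\inf_yj(x,y)$ finite. Then $j_*$ is universally measurable. For each $\epsilon>0$ there is a universally measurable selector $y(\cdot)$ with $j(x,y(x))\le j_*(x)+\epsilon$.

We also recall the usual properties of martingale problems, which need no regularity of the coefficients. By Itô's formula, $P\in\mathcal R(x)$ exactly when $X_0=x$, the integrals $I_t(|b|)$ are finite, and $Y=X-I(b)$ and $YY^\top-I(a)$ are martingales. These are countably many conditions on expectations of Borel functions. Hence $\{(x,P):P\in\mathcal R(x)\}$ is Borel.

Splitting the martingale property at an a.s. finite stopping time $\tau$ [SV, Theorem 1.2.10 and §6.1] gives two further properties.

- *Conditioning.* Given the past at $\tau$, the law of the shifted pair $(X,M)$ lies a.s. in $\mathcal R(X_\tau)$.
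- *Concatenation.* Follow a solution of the martingale problem until $\tau$, and then a rule in $\mathcal R(X_\tau)$ chosen universally measurably in $(\tau,X_\tau)$. The result is a rule.

These give dynamic programming in the standard way (cf. [ET]).

**Lemma 1.** *The function $v$ is universally measurable, and for every stopping time $\tau\le\tau_D$,*
$$v(x)=\inf_{P\in\mathcal R(x)}E^P\big[v(X_\tau)+I_\tau(g)\big].\tag{3}$$

*Proof.* Let $J=f(X_{\tau_D})+I_{\tau_D}(g)$. Selection with $j(x,P)=E^PJ$ gives the measurability of $v$ and a measurable family of $\epsilon$-optimal rules $P_y$. The cost $J$ equals $I_\tau(g)$ plus the cost of the shifted pair. Conditioning therefore gives $E^PJ\ge E^P[v(X_\tau)+I_\tau(g)]$. Concatenating $P$ with $P_{X_\tau}$ gives $v(x)\le E^P[v(X_\tau)+I_\tau(g)]+\epsilon$. ∎

## 3. The hitting estimate

For compact sets $F,K$ and an open set $U$, write
$$F\xrightarrow{\ q\ }K\ \text{ in }U$$
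if $P(\sigma_K<\tau_U)\ge q$ for all $x\in F$ and **all** $P\in\mathcal R(x)$. The relation persists when $U$ is enlarged. By conditioning at the first entrance time, arrows compose and their probabilities multiply.

In this section all constants depend only on $d$ and $\delta$.

**Lemma 2.** *There are $\varepsilon,\eta\in(0,1)$ such that, if $B$ is a ball, $K$ is compact, $|B\setminus K|\le\varepsilon|B|$ and $\|\mathfrak b\|_{d,4B}\le\varepsilon$, then $\overline{3B}\xrightarrow{\eta}K$ in $4B$.*

*Proof.* Let $B=B_r(z)$. Put $y=(x-z)/r$, $\zeta=16-|y|^2$ and $\psi=\zeta^k$, with an integer $k\ge1+8d/\delta^2$. Then
$$\tfrac12\operatorname{tr}(a\nabla^2\psi)=kr^{-2}\zeta^{k-2}\big[2(k-1)\,ay\cdot y-\zeta\operatorname{tr}a\big],$$
which is nonnegative for $1\le|y|\le4$. Hence $L\psi\ge-C(r^{-2}1_B+r^{-1}\mathfrak b)$ in $4B$.

Also $\psi\ge1$ on $\overline{3B}$ and $\psi=0$ on $\partial(4B)$. Start in $\overline{3B}$ and stop at $\sigma_K\wedge\tau_{4B}$. Before this time $X\notin K$, so (2) and (1) give
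$$1\le16^kP(\sigma_K<\tau_{4B})+C\big(r^{-1}|B\setminus K|^{1/d}+\|\mathfrak b\|_{d,4B}\big).$$
Choose $\varepsilon$ so that the last term is at most $1/2$, and take $\eta=16^{-k}/2$. ∎

**Lemma 3.** *There is an integer $n$ such that, if $\|\mathfrak b\|_{d,4B}\le\varepsilon$ and $K\subset\bar B$ is compact with $|K|\ge|B|/3$, then $\bar B\xrightarrow{\eta^n}K$ in $4B$.*

*Proof.* If $|B\setminus K|\le\varepsilon|B|$, Lemma 2 applies. Otherwise we enlarge $K$.

Let $x\in B$ be a density point of $K$. In a small ball about $x$, the complement of $K$ has proportion less than $\varepsilon$. Deform this ball into $B$, interpolating centre and radius linearly. By continuity, some ball $B'$ with $x\in B'\subset B$ satisfies $|B'\setminus K|=\varepsilon|B'|$.

Finitely many such balls cover half the measure of $K$. Vitali's lemma selects disjoint ones $B^i$ with $\sum|B^i|\ge3^{-d}|K|/2$. The compact set $K'=K\cup\bigcup_i\overline{B^i}\subset\bar B$ then satisfies
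$$|K'|\ge(1+c)|K|,\qquad c=3^{-d}\varepsilon/2.$$
Since $4B^i\subset4B$, Lemma 2 gives $K'\xrightarrow{\eta}K$ in $4B$.

Choose $n$ with $(1+c)^n>3$. Fewer than $n$ successive enlargements are possible, and Lemma 2 applies to $B$ and the last set. Compose the arrows. ∎

Fix a centre $x_0$ and write $B_r=B_r(x_0)$. Call a radius $r$ **good** if $\|\mathfrak b\|_{d,B_{9r}\setminus B_r}\le\varepsilon$.

**Proposition 4.** *Let $r$ be good and $|z-x_0|=5r$. Let $K\subset\bar B_r(z)$ be compact with $|K|\ge|B_r|/3$. Then $\bar B_r\xrightarrow{q}K$ in $B_{9r}$, where $q=\eta^{n+8}$.*

*Proof.* Whatever the drift, a path from $\bar B_r$ a.s. reaches the sphere $\partial B_{5r}$ before leaving $B_{9r}$. So it suffices to start at a point $z_0$ of this sphere.

Since $d\ge2$ and $5\pi<16$, there are points $z_1,\dots,z_8=z$ on the sphere with $|z_i-z_{i-1}|\le2r$. Each $B_{4r}(z_i)$ lies in $B_{9r}\setminus B_r$. Lemma 2 gives $\bar B_r(z_{i-1})\xrightarrow{\eta}\bar B_r(z_i)$, and Lemma 3 gives $\bar B_r(z)\xrightarrow{\eta^n}K$. ∎

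## 4. Proof of Theorem A

Define $\alpha\in(0,1)$ by $9^{-\alpha}=1-q/2$. Constants may now depend on $\|\mathfrak b\|_d$.

### One step

Let $r$ and $K$ be as in Proposition 4, and let $w$ be $v$ or $-v$ plus a constant. Suppose that $w\le0$ on $K\cap\bar D$ and on $\partial D\cap B_{9r}$. Then
$$\sup_{\bar D\cap\bar B_r}w\le(1-q)\sup_{\bar D\cap\bar B_{9r}}w^++CrG.\tag{4}$$

Indeed, take $x\in\bar D\cap\bar B_r$ and $\tau=\sigma_K\wedge\tau_{B_{9r}}\wedge\tau_D$. For either sign, (3) and (1) give
$$w(x)\le\sup_{P\in\mathcal R(x)}E^Pw(X_\tau)+CrG.$$
On the event $\{\sigma_K<\tau_{B_{9r}}\}$ we have $w(X_\tau)\le0$. This event has probability at least $q$ under every $P$, which proves (4).

### Iteration

Let $\omega\ge0$ be nondecreasing on $(0,R]$, and suppose that
$$\omega(r)\le9^{-\alpha}\omega(9r)+CrG\qquad\text{for all good }r\le R/9.\tag{5}$$
Then
$$\omega(r)\le C(r/R)^\alpha\big(\omega(R)+RG\big)\qquad\text{for all }r\le R.\tag{6}$$

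To see this, put $r_k=9^{-k}R$ and $A_k=9^{\alpha k}\omega(r_k)$. If $r_k$ is good, then $A_k\le A_{k-1}+CRG\,9^{-(1-\alpha)k}$. Otherwise, monotonicity gives $A_k\le9^\alpha A_{k-1}\le2A_{k-1}$.

The annuli $B_{9r_k}\setminus B_{r_k}$ are disjoint, so at most $n_0=(\|\mathfrak b\|_d/\varepsilon)^d$ of the radii $r_k$ fail to be good. Hence $A_k\le2^{n_0}(A_0+CRG)$. Monotonicity now gives (6).

### Part (a)

Let $\omega(r)=\operatorname{osc}_{\bar B_r}v$, and let $r\le R/9$ be good. Fix $z\in\partial B_{5r}$, and let $\mu$ be the average of the supremum and infimum of $v$ on $\bar B_{9r}$.

For one choice of sign, $w=\pm(v-\mu)$ is nonpositive on at least half of $B_r(z)$. By inner regularity, it is nonpositive on a compact $K\subset B_r(z)$ with $|K|\ge|B_r|/3$. Since $|w|\le\omega(9r)/2$ on $\bar B_{9r}$, (4) yields
$$\omega(r)\le\tfrac12(1-q)\,\omega(9r)+CrG+\tfrac12\,\omega(9r).$$
This is (5), and (6) is assertion (a).

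### Part (b)

Let $x_0\in\partial D$ have an exterior ball of radius $\rho$, and let $\nu$ be the unit vector from $x_0$ towards its centre. Fix $R\le\min(\rho,1)$.

For good $r\le R/9$, the ball $K=\bar B_r(x_0+5r\nu)$ misses $\bar D$. Since $v=f$ on $\partial D$, (4) applies to both functions $w=\pm(v-f(x_0))-w_f(R)$. Therefore
$$\omega(r)=\sup_{\bar D\cap\bar B_r}\big(|v-f(x_0)|-w_f(R)\big)^+$$
satisfies (5). By (6) and $\|v\|_\infty\le CV$,
$$|v(y)-f(x_0)|\le w_f(R)+CV\big(|y-x_0|/R\big)^\alpha\qquad\text{for all }y\in\bar D.\tag{7}$$
Letting $y\to x_0$ and then $R\to0$ proves continuity at $x_0$. Together with (a), this gives $v\in C(\bar D)$.

Now let $\rho$ be uniform, and put $h=|x-y|>0$ and $R=\sqrt h$. If $R>\min(\rho,1)$, the estimate follows from $\|v\|_\infty\le CV$. Otherwise let $x_0$ be a boundary point nearest to $x$, and put $s=|x-x_0|$.

If $s\le h$, apply (7) to both $x$ and $y$. If $s>h$, apply (a) in $B_s(x)$ and bound the oscillation there by (7):
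$$|v(x)-v(y)|\le C(h/s)^\alpha\big[w_f(R)+V(s/R)^\alpha+sG\big]\le C\big[w_f(\sqrt h)+Vh^{\alpha/2}\big].$$

### Part (c)

The class of test functions shrinks as $p$ grows, so take $p=d_0$ and $\varphi\in W^2_{p,\rm loc}(D)$, with Borel versions of its derivatives. Let $B=B_r(x_0)\Subset D$ be so small that $\|\mathfrak b\|_{d,B}\le\min(1,1/(4N))$, where $N=N(d,\delta,1)$. Put $\tau=\tau_B\wedge r^2$.

For $P\in\mathcal R(x_0)$, (2) and (1) give
$$r^2\le E^P\big[|X_\tau-x_0|^2+\tau\big]\le(1+d/\delta)E^P\tau+2Nr^2\|\mathfrak b\|_{d,B}.$$
Hence
$$\inf_{P\in\mathcal R(x_0)}E^P\tau>0.\tag{8}$$

Formula (2) extends to $\varphi$ by density, because both sides are continuous on $W^2_p(B)$. For the left side, use $p>d/2$. For the right side, use (1) and
$$\|\mathfrak b\,\nabla\varphi\|_{p,B}\le\|\mathfrak b\|_{d,B}\|\nabla\varphi\|_{dp/(d-p),B}\le C_B\|\varphi\|_{W^2_p(B)}.$$
With $\ell=L\varphi+g$, equation (3) therefore becomes
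$$0=\inf_{P\in\mathcal R(x_0)}E^P\big[(v-\varphi)(X_\tau)-(v-\varphi)(x_0)+I_\tau(\ell)\big].\tag{9}$$

Suppose the viscosity inequality fails at a local minimum $x_0$ of $v-\varphi$. For small $r$, the minimum holds over $\bar B$, and $H[\varphi]\ge c>0$ a.e. in $B$. Every expectation in (9) is then at least $cE^P\tau$. This contradicts (8).

Suppose it fails at a local maximum. For small $r$, the maximum holds over $\bar B$, and $H[\varphi]\le-2c<0$ a.e. in $B$. Selection, followed by a change on a null set, gives a Borel feedback with $\ell(\lambda(x),x)\le-c$ a.e. in $B$. Extend it by a constant outside $B$. For the corresponding rule, the expectation in (9) is at most $-cE^P\tau<0$, a contradiction.

This completes the proof of Theorem A. ∎

## 5. The finite-horizon problem

The same method proves the companion results [C, Theorems 2.12–2.14 and 2.17]. Let $f$ and $g$ be bounded and Borel on $\mathbb R^d$ and $\Lambda\times\mathbb R^d$. Put
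$$S_tf(x)=\inf_{P\in\mathcal R(x)}E^P[f(X_t)+I_t(g)],\qquad u(t,x)=S_{T-t}f(x),$$
and $Q_r(t,x)=[t,t+r^2]\times\bar B_r(x)$. In the parabolic definition of viscosity solution, test functions lie in $W^{1,2}_{d+1,\rm loc}$, the quantity tested is $\partial_t\varphi+H[\varphi]$, and essential limits are taken over $Q_r(t_0,x_0)$ as $r\to0$.

**Theorem B.** *There is $\beta=\beta(d,\delta)\in(0,1)$ such that the following hold.*

*(a) On $[0,T)\times\mathbb R^d$, $u$ is locally $\beta$-Hölder in $x$ and $\beta/2$-Hölder in $t$. Moreover $S_{t+s}f=S_tS_sf$.*

*(b) If $f$ is continuous, then $u$ is continuous on $[0,T]\times\mathbb R^d$. If $f$ has a concave increasing modulus $w_f$, then $u$ has modulus $Cw_f(Ch^{1/2})+Ch^{\beta/2}$. When also $\mathfrak b\in L_{d+1}$, the constant depends only on $d,\delta,T,\|f\|_\infty,\|g\|_\infty,\|\mathfrak b\|_d,\|\mathfrak b\|_{d+1}$.*

*(c) If $\mathfrak b\in L_{d+2,\rm loc}$, then $u$ is an $L_{d+1}$-viscosity solution of $-\partial_tu-H[u]=0$.*

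As in [C], we use three further results of Krylov. The first two are [Kr1, Theorem 4.1 and Corollary 1.2]:
$$E\int_0^{\tau_B\wedge r^2}h(t,X_t)\,dt\le Nr^{d/(d+1)}\|h\|_{d+1},\qquad E|X_t-X_s|\le N|t-s|^{1/2}.\tag{10}$$
Here $N=N(d,\delta,\|\mathfrak b\|_d)$, and the first bound localizes as (1) does. The third is weak existence for time-dependent coefficients with drift in $L_{d+1}(\mathbb R^{d+1})$ [Kr4].

For space-time sets, an arrow now means that $Z_s=(t+s,X_s)$, started at any $(t,x)\in F$, reaches $K$ before $X$ leaves $U$ with at least the stated probability.

**Lemma 5.** *There are $\varepsilon_*,q_*\in(0,1)$, depending only on $d,\delta$, with the following property. Let $\|\mathfrak b\|_{d,B_{6r}(x)}\le\varepsilon_*$, and let a compact $K\subset Q_r(t+11r^2,x)$ fill at least a third of that cylinder. Then $Q_r(t,x)\xrightarrow{q_*}K$ in $B_{6r}(x)$.*

*Proof. Step 1: the barrier.* For any cylinder $Q=Q_r(t,x)$ and $m\ge1$, put
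$$Q'=Q_{r/2}(t,x),\quad \Pi_mQ=\{(s,y):|y-x|^2\le t-s\le mr^2\},\quad U_m=B_{r\sqrt{m+1}}(x).$$
Parabolic scaling preserves $\delta$ and the $L_d$ norm of the drift bound, so take $Q=Q_1(0,0)$. Let $\zeta=1-s-|y|^2$ and $\psi=e^{ks}\zeta^2$. Then
$$\partial_s\psi+\tfrac12\operatorname{tr}(a\nabla^2\psi)=e^{ks}\big[k\zeta^2-2(1+\operatorname{tr}a)\zeta+4\,ay\cdot y\big].$$
If $s\le0\le\zeta$, then $|y|^2\ge1-\zeta$. The bracket is then at least $k\zeta^2-C\zeta+4\delta$, which is nonnegative for large $k=k(d,\delta)$. Since $\{s\ge0,\zeta\ge0\}\subset Q$,
$$(\partial_s+L)\psi\ge-C_m(1_Q+\mathfrak b)\quad\text{on }\{\zeta\ge0,\ s\ge-m\}.$$

Let $K$ be any compact set. Start in $\Pi_mQ\cup Q'$, where $\psi\ge e^{-km}/4$, and stop on reaching $K\cup\{\zeta=0\}$. This happens within time $m+1$ and before $X$ leaves $U_m$. If $\|\mathfrak b\|_{d,U_m}\le1$, Itô's formula, (1) and (10) give
$$1\le C_m\Big[P(\sigma_K<\tau_{U_m})+\big(|Q\setminus K|/|Q|\big)^{1/(d+1)}+\|\mathfrak b\|_{d,U_m}\Big].\tag{11}$$

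Fix $\theta\in(0,1)$ with $C_1\theta^{1/(d+1)}\le1/3$. Call $Q$ *dense for $K$* if $|Q\setminus K|\le\theta|Q|$. For dense $Q$ and small drift, (11) with $m=1$ gives an arrow from $Q'$ to $K$. Applied to $(Q',Q',4m)$ in place of $(Q,K,m)$, it gives an arrow from $\Pi_{4m}Q'=\Pi_mQ$ to $Q'$. So there are $\varepsilon_m,\eta_m\in(0,1)$, depending only on $d,\delta,m$, such that
$$Q\text{ dense for }K,\quad\|\mathfrak b\|_{d,U_m}\le\varepsilon_m\quad\Longrightarrow\quad\Pi_mQ\xrightarrow{\eta_m}K\text{ in }U_m.\tag{12}$$

*Step 2: enlargement.* In the statement, scale to $r=1$ and $(t,x)=(0,0)$. Put $W=[10,13]\times\bar B_2$ and $c=3^{-d-2}\theta$. Choose $m$, then $n$, then $r_0$, so that
$$\gamma:=\frac{m-1}{m+1}\cdot\frac{1-c/2}{1-c}>1,\qquad\gamma^n\frac{|B_1|}3>|W|,\qquad r_0=\frac1{(n+1)(m+3)}.$$

Suppose that no cylinder of radius $r_0$ is dense for $K$. Cylinders are the balls of the metric $\max(|y-y'|,\sqrt{2|s-s'|})$. By the density theorem and continuity, almost every point of $K$ is the centre of a cylinder $Q$ of radius less than $r_0$ with $|Q\setminus K|=\theta|Q|$.

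Choose finitely many of these, $Q_{r_i}(t_i,x_i)$, whose union $A$ satisfies $|A\cap K|\ge(1-c/2)|K|$. Vitali's lemma gives $|A\setminus K|\ge c|A|$. Thus $(1-c)|A|\ge(1-c/2)|K|$. Set
$$K'=\bigcup_i\,[t_i-mr_i^2,\ t_i-r_i^2]\times\bar B_{r_i}(x_i).$$

Fix $y$ and a component $J$ of the time section of $K'$ at $y$. Each index $i$ contributing to $J$ has $(m-1)r_i^2\le|J|$. Hence $[t_i,t_i+r_i^2]$ lies in $J$ prolonged forward by $2|J|/(m-1)$. Integrating in $y$ gives $|A|\le\frac{m+1}{m-1}|K'|$, and so $|K'|\ge\gamma|K|$.

Moreover, $K'$ lies within distance $(m+3)r_0=1/(n+1)$ of $K$, and $K'\xrightarrow{\eta_m}K$ by (12).

*Step 3: repetition.* During the first $n$ repetitions of Step 2, all the sets stay in $W$, as do all cylinders of radius at most $r_0$ that meet them. By the choice of $n$, the construction stops after fewer than $n$ steps. Some $Q=Q_{r_0}(t_0,x_0)\subset W$ is then dense for the last set.

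For $(s,y)\in Q_1(0,0)$ we have $|y-x_0|^2\le9\le t_0-s\le13$. Thus $Q_1(0,0)\subset\Pi_{m'}Q$ with $m'=13/r_0^2$, and (12) applies once more. Every ball used in (12) has centre in $\bar B_2$ and radius less than $4$, so it lies in $B_6$. Take $\varepsilon_*=\min(\varepsilon_m,\varepsilon_{m'})$ and $q_*=\eta_{m'}\eta_m^n$. ∎

*Proof of Theorem B.* The proof of Lemma 1 shows that $u$ is universally measurable and that
$$u(t,x)=\inf_{P\in\mathcal R(x)}E^P[u(Z_\tau)+I_\tau(g)]\qquad(\tau\le T-t).\tag{13}$$
Choose $r_*\in(0,1]$ with $\|\mathfrak b\|_{d,B}\le\varepsilon_*$ on all balls of radius $r_*$. This is possible because $\mathfrak b^d$ is integrable. If $\mathfrak b\in L_{d+1}$, Hölder's inequality gives such an $r_*$ in terms of $d,\delta,\|\mathfrak b\|_{d+1}$.

(a) Let $R\le r_*$, $t+R^2\le T$, and $\omega(r)=\operatorname{osc}_{Q_r(t,x)}u$. For $6r\le R$, argue as in Theorem A(a), choosing $K$ in $Q_r(t+11r^2,x)$. Stop when $Z$ reaches $K$, the lateral boundary of $Q_{6r}(t,x)$, or time $t+36r^2$. Lemma 5 and (13) give
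$$\omega(r)\le(1-q_*/2)\,\omega(6r)+36r^2\|g\|_\infty.$$
With $6^{-\beta}=1-q_*/2$, iteration yields
$$\operatorname*{osc}_{Q_r(t,x)}u\le C(r/R)^\beta\qquad(r\le R).\tag{14}$$
This is the Hölder estimate. In particular $S_sf$ is Borel, and (13) with constant $\tau$ is the semigroup law.

(b) We have
$$|S_tf(x)-S_sf(x)|\le\sup_{P\in\mathcal R(x)}E^P|f(X_t)-f(X_s)|+\|g\|_\infty|t-s|.$$
For continuous $f$, take $s=0$. Then (10) shows that $S_tf\to f$ locally uniformly as $t\to0$, so $u$ is continuous up to $T$.

For concave $w_f$, Jensen's inequality bounds the right side by $w_f(N|t-s|^{1/2})+\|g\|_\infty|t-s|$. For spatial increments we may assume $h=|x-y|\le r_*^2$, since $u$ is bounded. If $t\ge h$, then (14) with $r=h$ and $R=\sqrt h$ gives $|S_tf(x)-S_tf(y)|\le Ch^{\beta/2}$. If $t<h$, comparison with $S_0f=f$ gives the bound $2w_f(N\sqrt h)+2h\|g\|_\infty+w_f(h)$.

(c) Repeat the proof of Theorem A(c) in a small cylinder $Q_r(t_0,x_0)$, with the same $\tau$, with (13) in place of (3), and with $\ell=\partial_t\varphi+L\varphi+g$. Two points change.

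First, the parabolic Sobolev embedding [LSU, Lemma II.3.3] bounds $\sup|\varphi|$ and $\|\nabla\varphi\|_{(d+1)(d+2)}$ by the $W^{1,2}_{d+1}$ norm. Since $\mathfrak b\in L_{d+2,\rm loc}$, that norm also bounds $\|\mathfrak b\nabla\varphi\|_{d+1}$. Dynkin's formula therefore extends to $\varphi$ by (10).

Second, the feedback depends on time. Set its drift to zero outside the cylinder, so that [Kr4] provides a weak solution. This solves the controlled martingale problem up to $\tau$. Concatenation at $\tau$ with any measurable family of rules makes it a rule. The two contradictions are then the same as before. ∎

## References

- [Ba] R. F. Bass, *Diffusions and Elliptic Operators*, Springer, 1998.
- [BS] D. P. Bertsekas, S. E. Shreve, *Stochastic Optimal Control: The Discrete-Time Case*, Academic Press, 1978.
- [CC] L. Caffarelli, X. Cabré, *Fully Nonlinear Elliptic Equations*, AMS, 1995.
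- [CCKS] L. Caffarelli, M. G. Crandall, M. Kocan, A. Święch, On viscosity solutions of fully nonlinear equations with measurable ingredients, *Comm. Pure Appl. Math.* 49 (1996), 365–397.
- [C] D. Criens, Stochastic optimal control problems with measurable coefficients and unbounded drift, arXiv:2404.17236.
- [CPP] D. Criens, H. Park, J. Park, Stochastic control representations for extremal solutions of HJB Dirichlet problems with measurable coefficients, arXiv:2611.21092.
- [ET] N. El Karoui, X. Tan, Capacities, measurable selection and dynamic programming, Part II, arXiv:1310.3364.
- [Kr1] N. V. Krylov, On stochastic Itô processes with drift in $L_d$, *Stochastic Process. Appl.* 138 (2021), 1–25.
- [Kr2] N. V. Krylov, On stochastic equations with drift in $L_d$, *Ann. Probab.* 49 (2021), 2371–2398.
- [Kr3] N. V. Krylov, On diffusion processes with drift in $L_d$, *Probab. Theory Related Fields* 179 (2021), 165–199.
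- [Kr4] N. V. Krylov, On time inhomogeneous stochastic Itô equations with drift in $L_{d+1}$, *Ukrainian Math. J.* 72 (2021), 1420–1444; Theorem 3.1(i) in arXiv:2005.08831.
- [KS] N. V. Krylov, M. V. Safonov, A certain property of solutions of parabolic equations with measurable coefficients, *Math. USSR Izv.* 16 (1981), 151–164.
- [LSU] O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, *Linear and Quasilinear Equations of Parabolic Type*, AMS, 1968.
- [Sa] M. V. Safonov, Non-divergence elliptic equations of second order with unbounded drift, *Amer. Math. Soc. Transl. Ser. 2* 229 (2010), 211–232.
- [SV] D. W. Stroock, S. R. S. Varadhan, *Multidimensional Diffusion Processes*, Springer, 1979.
- [ZZ] D. Zhao, H. Zhao, Weighted Harris–oscillation contraction and invariant expectations for nonlinear Markov semigroups, arXiv:2610.39492.
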